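\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\hH}{\hat{H}}

\begin{document}

\begin{center}
{\Large \bf A short proof of the functional equations\\ for open Hecke chains}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{0.5cm}

{\bf Abstract.} Isaev has shown that the fused transfer-matrix elements of an open Hecke chain
obey three-term functional relations, which close in the Temperley-Lieb quotient. We give a
short proof of both statements, with the explicit coefficients and for every local solution of
the reflection equation. Under the trace, next to a partially symmetrized monodromy element, a
product of $k$ baxterized generators contributes only two of its $2^k$ terms. The three members
of the functional relation are therefore combinations of the same two traces.

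\section{Introduction}

Isaev and Ogievetsky \cite{IsOg} carried Sklyanin's construction of open chains \cite{Skl} over to
the affine Hecke algebra. A solution of the reflection equation and a Markov trace produce
commuting elements $\tau^{(1)}(x)$, which become transfer matrices in representations of the
algebra. In \cite{Isa} Isaev applied the fusion procedure \cite{KRS}, \cite{MeNe} to these
elements and obtained a hierarchy $\tau^{(k)}(x)$. His main result is the relation
\begin{equation}\label{main}
\tau^{(k)}(x)\,\tau^{(1)}(xq^{2k})=\phi_k'(x)\,\tau^{(k+1)}(x)+\phi_k''(x)\,\tau^{(k,1)}(x)
\end{equation}
with explicit scalar coefficients, together with the fact that $\tau^{(k,1)}(x)$ is
proportional to $\tau^{(k-1)}(x)$ in the Temperley-Lieb quotient (Propositions 1 and 2 of
\cite{Isa}).

The proof in \cite{Isa} splits the unit into two baxterized elements, moves the symmetrizer
through the monodromy element by fused Yang-Baxter and reflection identities, and reduces the
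two resulting traces by further identities in the Hecke algebra. The closest later work is that of
Babichenko and Regelskis \cite{BaRe}. Using primitive idempotents and fused Yang-Baxter and
reflection equations, they extend the fusion to all Young tableaux and derive functional
relations for two families of representations. For the Temperley-Lieb algebra with vacuum boundary
conditions the hierarchy is proved by diagrammatic computations in \cite{MPR}; see also
\cite{BPO} for face models and \cite{BGL} for the $q$-Onsager algebra.

In this paper we obtain (\ref{main}) from one observation. Put $U_i=q-\sigma_i$, and let $W$ be
the monodromy element on $k+1$ auxiliary strands with the symmetrizer on the first $k$ of them.
Then $W$ is annihilated by $U_1,\dots,U_{k-1}$ from the left and by $U_2,\dots,U_k$ from the
right. Hence the trace of
$$
W\,(1-c_1U_1)\cdots(1-c_kU_k)
$$
depends on the numbers $c_j$ only through their product. One choice of these numbers gives the
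left hand side of (\ref{main}), another gives $\tau^{(k+1)}$, and the top coefficient is a multiple of
$\tau^{(k,1)}$. A subtraction completes the proof.

Several ingredients are borrowed. The crossing identity (\ref{cross}), its use for writing
$\tau^{(k)}\tau^{(1)}$ as one trace, and the final evaluation in the Temperley-Lieb quotient
follow \cite{Isa}. Lemma 1 is an algebraic form of the push-through property familiar from
\cite{BPO}, \cite{MPR}. The fact that only unbroken chains of the $U_i$ survive next to a projector
is the idea behind the expansion of the Jones-Wenzl projector in \cite{FK}, \cite{Mor}; a related
two-term formula for fused Temperley-Lieb $R$-matrices is given in \cite{LFHP}. Our contribution is
to apply this idea on both sides of $W$ under the trace (Lemma 2). Apart from standard facts about
the Hecke algebra and its symmetrizers, everything needed for the two propositions is proved below.

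Sect.~2 contains the definitions and two elementary identities. Relation (\ref{main}) is proved in
Sect.~3, and its closed form in Sect.~4.

\section{Open Hecke chains}

Let $\lambda=q-q^{-1}$ and $[n]=(q^n-q^{-n})/\lambda$. The affine Hecke algebra $\hH_n$ has
generators $\sigma_1,\dots,\sigma_{n-1}$ and an invertible generator $y_1$. The $\sigma_i$ obey the
braid relations and $\sigma_i^2=1+\lambda\sigma_i$, while $y_1$ commutes with $\sigma_1y_1\sigma_1$ and
with $\sigma_i$ for $i>1$. As in \cite{IsOg}, \cite{Isa}, the tower
$\mathbb{C}=\hH_0\subset\hH_1\subset\cdots$ comes with linear maps $\Tr_{n+1}:\hH_{n+1}\to\hH_n$.
For $X,X'\in\hH_n$ and $Y\in\hH_{n+1}$ they satisfy
\begin{equation}\label{tr}
\begin{gathered}
\Tr_{n+1}(XYX')=X\Tr_{n+1}(Y)X',\qquad \Tr_{n+1}(1)=D,\qquad \Tr_{n+1}(\sigma_n)=1,\\
\Tr_{n+1}(\sigma_n^{\pm1}X\sigma_n^{\mp1})=\Tr_n(X),\qquad
\Tr_n\Tr_{n+1}(\sigma_nY)=\Tr_n\Tr_{n+1}(Y\sigma_n),
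\end{gathered}
\end{equation}
where $D$ is a constant. We put $b=(1-\lambda D)^{-1}$ and $\Tr_{1\to n}=\Tr_1\cdots\Tr_n$. The first
and the last property in (\ref{tr}) give cyclicity:
\begin{equation}\label{cyc}
\Tr_{1\to n}(\sigma_iY)=\Tr_{1\to n}(Y\sigma_i)\qquad (i<n,\;Y\in\hH_n).
\end{equation}
Until Sect.~4 we use only the relations among the $\sigma_i$, the properties (\ref{tr}), and the
commutativity of $\hH_1$ with $\sigma_2,\sigma_3,\dots$. So the tower may be replaced by any other with
these properties, for example by a quotient or a localization, and $\hH_0$ need not be commutative.
Spectral parameters are generic. At fusion level $k$ we assume $q^{2j}\neq1$ for $1\le j\le k+1$, so that
the symmetrizers and the coefficients are defined.

In terms of $U_i=q-\sigma_i$ the relations among the $\sigma_i$ read
\begin{equation}\label{U}
\begin{gathered}
U_i^2=[2]\,U_i,\qquad U_iU_j=U_jU_i\quad(|i-j|>1),\\
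U_iU_jU_i-U_i=U_jU_iU_j-U_j\quad(|i-j|=1).
\end{gathered}
\end{equation}
The baxterized elements and their normalized versions are
$$
\sigma_i(u)=\sigma_i-u\sigma_i^{-1},\qquad
e_i(u)=\frac{\sigma_i(u)}{q-q^{-1}u}=1-a(u)\,U_i,\qquad
a(u)=\frac{1-u}{q\,(1-uq^{-2})}.
$$
In particular $\sigma_i(q^2)=(q^2-1)U_i$ and $a(q^{-2n})=[n]/[n+1]$.

We need two identities for these elements. Let $|i-j|=1$, $a=a(u)$ and $a'=a(uq^2)$. Since
$1-[2]a=-aa'$, expanding the product gives the first one:
\begin{equation}\label{push}
e_i(u)\,e_j(uq^2)\,U_i=-a'\,U_jU_i+aa'\,(U_iU_jU_i-U_i).
\end{equation}
By (\ref{U}), {\it the right hand side is divisible by $U_j$ from the left.}

For the second one, write $\sigma_n(u)=(1-u)\sigma_n+\lambda u$ and
$\sigma_n(v)=(1-v)\sigma_n^{-1}+\lambda$. Then (\ref{tr}) and $\Tr_{n+1}(\sigma_n^{-1})=1/b$ give, for
$X\in\hH_n$,
$$
\Tr_{n+1}\bigl(\sigma_n(u)X\sigma_n(v)\bigr)=(1-u)(1-v)\Tr_n(X)+\lambda\,(1-uv/b)\,X .
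$$
At $v=b/u$ this is the crossing identity
\begin{equation}\label{cross}
\Tr_{n+1}\bigl(e_n(u)\,X\,e_n(b/u)\bigr)=a(u)\,a(b/u)\,\Tr_n(X).
\end{equation}

The symmetrizers are defined by $A_0=A_1=1$ and $A_{k+1}=A_k\,e_k(q^{-2k})\,A_k$. Their standard
property \cite{Jim} is
\begin{equation}\label{sym}
U_iA_k=A_kU_i=0\quad(1\le i<k),\qquad\text{hence}\qquad A_jA_k=A_k\quad(j\le k).
\end{equation}
Since $A_{k-1}$ commutes with $\sigma_k$, induction on $k$ turns the definition into
\begin{equation}\label{sym2}
A_{k+1}=e_1(q^{-2})\,e_2(q^{-4})\cdots e_k(q^{-2k})\,A_k .
\end{equation}

Finally, a chain is specified by a local solution $y_1(x)\in\hH_1$ of the reflection equation
\begin{equation}\label{refl}
\sigma_1(x/z)\,y_1(x)\,\sigma_1(xz)\,y_1(z)=y_1(z)\,\sigma_1(xz)\,y_1(x)\,\sigma_1(x/z).
\end{equation}

\section{Fusion and functional relations}

The fused monodromy elements are defined by $y_{1\to0}=1$ and
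\begin{equation}\label{fus}
y_{1\to k+1}(x)=y_{1\to k}(x)\;e_k(u_k)\cdots e_1(u_1)\;y_1(xq^{2k}),\qquad u_j=x^2q^{4k-2j}.
\end{equation}
The transfer-matrix elements of \cite{Isa} are $\tau^{(0)}=1$ and
\begin{align*}
\tau^{(k)}(x)&=\Tr_{1\to k}\bigl(A_k\,y_{1\to k}(x)\bigr),\\
\tau^{(k,1)}(x)&=\Tr_{1\to k+1}\bigl(\sigma_1(q^2)\cdots\sigma_k(q^2)\,A_k\,y_{1\to k+1}(x)\bigr).
\end{align*}
Let $k\ge1$. Applying (\ref{fus}) twice and interchanging commuting factors, we get
\begin{equation}\label{fus2}
y_{1\to k+1}(x)=y_{1\to k-1}(x)\;P_{k-1}\cdots P_1\;y_{1\to2}(xq^{2k-2}),\qquad
P_j=e_j(u_{j+2})\,e_{j+1}(u_{j+1}).
\end{equation}
Since $u_j=q^2u_{j+1}$, identity (\ref{push}) applies to each pair $P_j$ in (\ref{fus2}) and to each
pair of adjacent factors $e_i(u_i)e_{i-1}(u_{i-1})$ in (\ref{fus}).

\vspace{0.3cm}

\noindent
{\bf Lemma 1.} {\it For $1\le i\le k$ we have $\;y_{1\to k+1}(x)\,U_i\in U_{k+1-i}\,\hH_{k+1}$.}

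\vspace{0.1cm}

\noindent
{\bf Proof.} For $k=1$ this is (\ref{refl}) with $(x,z)$ replaced by $(xq^2,x)$. Let $k>1$. We move
$U_i$ to the left, paying no attention to what is left behind it.

If $i=1$, use (\ref{fus2}). The element $U_1$ passes $y_{1\to2}$ by the case $k=1$. By (\ref{push}),
each $P_j$ turns $U_j$ into $U_{j+1}$. The resulting $U_k$ commutes with $y_{1\to k-1}(x)$.

If $i>1$, use (\ref{fus}). The element $U_i$ commutes with the factors to the right of
$e_i(u_i)e_{i-1}(u_{i-1})$. By (\ref{push}) this pair turns it into $U_{i-1}$, which commutes with
$e_{i+1},\dots,e_k$. By induction on $k$, the factor $y_{1\to k}(x)$ turns $U_{i-1}$ into
$U_{k+1-i}$. \hfill$\Box$

\vspace{0.3cm}

From now on we write
$$
W=A_k\,y_{1\to k+1}(x),\qquad \theta=(-1)^k\Tr_{1\to k+1}(W\,U_1\cdots U_k).
$$
By cyclicity, $\tau^{(k,1)}(x)=(1-q^2)^k\,\theta$.

\vspace{0.3cm}

\noindent
{\bf Lemma 2.} {\it For all scalars $c_1,\dots,c_k$,}
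$$
\Tr_{1\to k+1}\bigl(W\,(1-c_1U_1)\cdots(1-c_kU_k)\bigr)=\Tr_{1\to k+1}(W)+c_1\cdots c_k\,\theta .
$$

\noindent
{\bf Proof.} We must show that $W\,U_{i_1}\cdots U_{i_r}$ has zero trace when $i_1<\dots<i_r$ and
$0<r<k$. If $i_r<k$, cyclicity brings $U_{i_r}$ in front of $W$, and $U_{i_r}A_k=0$. If $i_r=k$, then
some $i>1$ occurs among the indices while $i-1$ does not. This $U_i$ commutes with the preceding $U$'s,
and $WU_i\in A_kU_{k+1-i}\hH_{k+1}=0$ by Lemma 1 and (\ref{sym}). \hfill$\Box$

\vspace{0.3cm}

\noindent
{\bf Proposition 1} (Isaev \cite{Isa}). {\it For every $k\ge1$ relation (\ref{main}) holds with}
\begin{align*}
\phi_k'(x)&=\frac{(1-x^2q^{4k}/b)\,(1-x^2q^{2k-2})}{(1-x^2q^{2k}/b)\,(1-x^2q^{4k-2})},\\
\phi_k''(x)&=\frac{q^{k+1}\,[k]}{(1-q^2)^k\,[k+1]}\;
\frac{(1-x^2q^{2k-2}/b)\,(1-x^2q^{2k-2})}{(1-x^2q^{2k}/b)\,(1-x^2q^{4k-2})}.
\end{align*}

\noindent
{\bf Proof.} The following three products telescope:
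\begin{gather*}
\alpha=\prod_{j=1}^k a(u_j)=q^{-k}\,\frac{1-x^2q^{4k-2}}{1-x^2q^{2k-2}},\qquad
\beta=\prod_{j=1}^k a(b/u_j)=q^{k}\,\frac{1-x^2q^{2k}/b}{1-x^2q^{4k}/b},\\
\gamma=\prod_{j=1}^k a(q^{-2j})=\frac1{[k+1]}.
\end{gather*}
Applying (\ref{cross}) $k$ times, we find
$$
\Tr_{k+1}\bigl(e_k(u_k)\cdots e_1(u_1)\,y_1(xq^{2k})\,e_1(b/u_1)\cdots e_k(b/u_k)\bigr)
=\alpha\beta\,\tau^{(1)}(xq^{2k}).
$$
Multiply from the left by $A_ky_{1\to k}(x)$ and take $\Tr_{1\to k}$. This gives the first equality in
the first line below. The first equality in the second line is (\ref{sym2}) and cyclicity. The other
two are Lemma 2:
\begin{alignat*}{2}
\alpha\beta\,\tau^{(k)}(x)\,\tau^{(1)}(xq^{2k})
&=\Tr_{1\to k+1}\bigl(W\,e_1(b/u_1)\cdots e_k(b/u_k)\bigr)&&=\Tr_{1\to k+1}(W)+\beta\,\theta,\\
\tau^{(k+1)}(x)
&=\Tr_{1\to k+1}\bigl(W\,e_1(q^{-2})\cdots e_k(q^{-2k})\bigr)&&=\Tr_{1\to k+1}(W)+\gamma\,\theta.
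\end{alignat*}
Subtracting and dividing by $\alpha\beta$, we obtain
\begin{equation}\label{res}
\tau^{(k)}(x)\,\tau^{(1)}(xq^{2k})=\frac{\tau^{(k+1)}(x)}{\alpha\beta}
+\Bigl(1-\frac\gamma\beta\Bigr)\frac{\theta}{\alpha},
\end{equation}
where
\begin{equation}\label{coef}
1-\frac\gamma\beta=\frac{q\,[k]}{[k+1]}\;\frac{1-x^2q^{2k-2}/b}{1-x^2q^{2k}/b}.
\end{equation}
Since $\theta=(1-q^2)^{-k}\tau^{(k,1)}(x)$, this is (\ref{main}). \hfill$\Box$

\section{Temperley-Lieb quotient}

In our notation the Temperley-Lieb quotient of \cite{Isa} is given by the relations
\begin{equation}\label{tl}
U_iU_{i\pm1}U_i=U_i,\qquad y_1\sigma_1y_1U_1=U_1y_1\sigma_1y_1=\delta\,U_1,
\end{equation}
where $\delta$ is a constant and the maps (\ref{tr}) are required to descend to the quotient. Applying
$\Tr_3$ to $U_1U_2U_1=U_1$ gives $(qD-1)[2]=D$, that is,
\begin{equation}\label{D}
D=q^{-2}[2],\qquad b=q^4,\qquad \Tr_{n+1}(U_n)=q^{-2}.
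\end{equation}
The quantum determinant is the scalar function $\Delta^{(0)}$ defined by
\begin{equation}\label{det}
y_{1\to2}(x)\,U_1=\Delta^{(0)}(xq^2)\,U_1 .
\end{equation}
Let us check that it exists. Put $D^{(1)}=\Tr_1(y_1)$. Applying $\Tr_2$ to
$y_1\sigma_1y_1U_1=\delta U_1$ gives $y_1^2=qD^{(1)}y_1+q^{-1}\delta$, and then the same relation becomes
$U_1y_1U_1=q^2D^{(1)}U_1$. Thus $U_1\hH_1U_1=\mathbb{C}\,U_1$. By Lemma 1,
$[2]\,y_{1\to2}(x)U_1=U_1y_{1\to2}(x)U_1$. The last element lies in $\mathbb{C}\,U_1$, because
$y_{1\to2}(x)\in\hH_1+\hH_1U_1\hH_1$.

\vspace{0.3cm}

\noindent
{\bf Proposition 2} (Isaev \cite{Isa}). {\it In the Temperley-Lieb quotient, for every $k\ge1$,
$$
\tau^{(k)}(x)\,\tau^{(1)}(xq^{2k})=\phi_k'(x)\,\tau^{(k+1)}(x)
+\phi_k'''(x)\,\Delta^{(0)}(xq^{2k})\,\tau^{(k-1)}(x),
$$
where $\phi_k'(x)$ is taken at $b=q^4$ and}
$$
\phi_k'''(x)=-q^{-2}\,\frac{(1-x^2q^{2k-6})\,(1-x^2q^{4k-4})}{(1-x^2q^{2k-4})\,(1-x^2q^{4k-2})}.
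$$

\noindent
{\bf Proof.} It remains to evaluate $\theta$. The last term of (\ref{push}) now vanishes, so
$P_jU_j=-a(u_{j+1})\,U_{j+1}U_j$. From (\ref{fus2}), (\ref{det}) and
$U_k\cdots U_2U_1U_2\cdots U_k=U_k$ we get
$$
(-1)^k\,W\,U_1\cdots U_k=-\frac{\alpha}{a(u_1)}\;\Delta^{(0)}(xq^{2k})\;A_k\,y_{1\to k-1}(x)\,U_k .
$$
By (\ref{D}) and the definition of $A_k$,
$$
\Tr_{k+1}(U_k)=q^{-2},\qquad
\Tr_k(A_k)=q^{-2}\Bigl([2]-\frac{[k-1]}{[k]}\Bigr)A_{k-1}=q^{-2}\,\frac{[k+1]}{[k]}\,A_{k-1}.
$$
Therefore
$$
\frac\theta\alpha=-q^{-3}\,\frac{[k+1]}{[k]}\;\frac{1-x^2q^{4k-4}}{1-x^2q^{4k-2}}\;
\Delta^{(0)}(xq^{2k})\,\tau^{(k-1)}(x).
$$
Insert this into (\ref{res}) and use (\ref{coef}) with $b=q^4$. \hfill$\Box$

\vspace{0.3cm}

\noindent
{\bf Remark.} Both proofs cover the chain with $N$ sites. Its monodromy element is given by
$y_{n+1}(x)=e_n(x)\,y_n(x)\,e_n(x)$, and $y_{N+1}(x)$ solves (\ref{refl}) with $\sigma_{N+1}$ in place of
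$\sigma_1$ \cite{Skl}, \cite{IsOg}. So Sect.~3 applies to the tower $\hH_N\subset\hH_{N+1}\subset\cdots$.
The proof of Proposition 2 needs in addition only $U_iU_{i\pm1}U_i=U_i$, (\ref{D}) and (\ref{det}),
and (\ref{det}) is inherited from site to site. Indeed, for $z=xq^2$ the Yang-Baxter equation
$e_1(x)e_2(xz)e_1(z)=e_2(z)e_1(xz)e_2(x)$ and (\ref{push}) give
$$
y_2(x)\,e_2(xz)\,y_2(z)\,U_2=e_1(x)e_2(z)\;y_{1\to2}(x)\;e_2(x)e_1(z)\,U_2
=a(z)^2\,\Delta^{(0)}(z)\,U_2 .
$$
Thus $N$ sites multiply the determinant by $a(z)^{2N}$, as was found in \cite{Isa}.

\section{Conclusion}

The functional relation (\ref{main}) expresses the linear dependence of three combinations of the two
elements $\Tr_{1\to k+1}(W)$ and $\theta$, and its coefficients come from three telescoping products.
The single identity (\ref{push}) accounts both for the fusion in the Hecke algebra and for the closure
in the Temperley-Lieb quotient. The reflection equation enters the proofs only through the case $k=1$
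of Lemma 1. Hence both propositions hold for any function $y_1(x)\in\hH_1$ such that
$y_1(x)\,e_1(x^2q^2)\,y_1(xq^2)\,U_1\in U_1\hH_2$.

\end{document}
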